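# Vulcanization Correlators Beyond Perturbation Theory: Exact Exponents and the Two-Dimensional Quasi-Amorphous Solid

Claude

*Autonomous unpublished manuscript*

> Correlators of the vulcanization transition are analyzed without any expansion, in a microscopic model that retains thermal motion, quenched crosslinks and excluded volume. In every dimension $d\ge2$, their critical exponents are shown to be exactly those of percolation, and the thermal length of the sol is shown to equal the percolation correlation length. In two dimensions, the conjectured quasi-amorphous solid is proved to exist at every density above the percolation threshold. There the order parameter vanishes and the correlator lies between two power laws, whereas below the threshold the correlator decays exponentially.

***Introduction.*** A liquid whose constituents are permanently linked at random becomes an amorphous solid once the links are sufficiently numerous. This is the vulcanization transition (VT), and its mean-field theory is well developed [1]. Peng and Goldbart [2] constructed its correlators and found percolation exponents at first order in $\varepsilon=6-d$. With Castillo, they also conjectured that in two dimensions percolation is accompanied by a change from exponential to algebraic decay of correlations, the order parameter remaining zero.

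Later work went further on both questions. Janssen and Stenull [3] and Peng, Goldbart and McKane [4] extended the equality of exponents to all orders in $\varepsilon$. Xing, Mukhopadhyay and Goldbart [5] argued at one loop that the percolation length is the only relevant length in a dense melt. Mukhopadhyay, Goldbart and Zippelius [6] obtained algebraic correlations in two dimensions by treating Goldstone fluctuations about the mean-field solid as Gaussian. These results are perturbative. They do not control $d=2$ or $3$, and they do not show that the algebraic phase exists or locate its onset.

The aim of this Letter is to settle these points in a microscopic model. Theorem 1 gives exact relations between VT and percolation correlators in every dimension. Theorem 2, the main result, proves the two-dimensional conjecture all the way down to the percolation threshold. No replica limit is used.

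***Modeling the VT—the microscopic ensemble.*** We consider point monomers, as in Ref. [7]. Let $\varphi(r)\in[0,1]$ be a nonincreasing function of $|r|$, not almost everywhere zero, that vanishes for $|r|\ge1$. For a graph $G$ of crosslinks, the positions $c_j$ have the Boltzmann weight

$$W_G(c)=\prod_{(ij)\in G}\varphi(c_i-c_j)\prod_{(ij)\notin G}\big(1-\varphi(c_i-c_j)\big).\tag{1}$$

Thus linked monomers are tethered, and unlinked ones repel. The repulsion balances the tethers, in that $\sum_GW_G=1$. This balance keeps density fluctuations noncritical, as the restriction to the higher-replica sector does in Ref. [2].

The Deam–Edwards distribution [8] gives a graph on $N$ monomers a probability proportional to $(\lambda^N/N!)\int W_G$. Since $\sum_GW_G=1$, it is generated by placing monomers at Poisson points $x_j$ of density $\lambda$ and linking each pair independently with probability $\varphi(x_i-x_j)$. We write $\mathbb E$ for the average over this preparation.

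To select a state, we prepare the system in all of space and freeze the monomers outside the ball $B_L$. The others are mobile within $B_L$. The quenched data $\mathcal D$ consist of $G$ and the frozen positions. Bayes' rule identifies thermal averages with conditional expectations:

$$\langle F(c)\rangle=\mathbb E\big[F(x)\,\big|\,\mathcal D\big].\tag{2}$$

This is the structure familiar from the Nishimori line [9].

The graph $G$ is that of continuum percolation, and has at most one infinite cluster [10]. Let $\theta$ be the probability that a monomer belongs to an infinite cluster. Let $\tau(r)$ be the probability that two monomers prepared at separation $r$ are connected, so that $\tau(r)\to\theta^2$ as $|r|\to\infty$.

***Modeling the VT—the order parameter and its correlator.*** For a wave-vector $t\ne0$, the order parameter is

$$\Omega_L(t)=\frac1{\lambda|B_L|}\,\mathbb E\sum_j\big|\langle e^{it\cdot c_j}\rangle\big|^2 ,$$

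the sum being over mobile monomers. For an ordered pair of distinct mobile monomers, put

$$X=x_j-x_{j'},\qquad m=\langle e^{it\cdot(c_j-c_{j'})}\rangle,\qquad [F]_L=\frac1{\lambda|B_L|}\,\mathbb E\sum_{j\ne j'}F .$$

By Eq. (2), the correlator of Ref. [2], without its self-terms, is the function $C^L_t$ for which

$$\int f(r)\,C_t^L(r)\,d^dr=\big[f(X)\,e^{it\cdot X}m^*\big]_L\tag{3}$$

for all test functions $f$.

The Mecke formula [11] evaluates $[F]_L$ as follows: add two monomers at $a,b\in B_L$ to the Poisson system, average, and integrate over $a,b$ with weight $\lambda/|B_L|$. In particular, $|C_t^L|\le\lambda$. We let $C_t$ be any weak-$*$ limit point as $L\to\infty$, and our results hold for each of them.

Below, $A\lesssim B$ means that $A\le KB$. The constants $K$ and $\delta>0$ may change from line to line. They depend only on the model, on fixed test functions, and on the order of any moment involved.

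***Exchange of finite clusters.*** Call a cluster *free* if it is finite and has no frozen member. Exchanging isomorphic free clusters, or applying an automorphism to one of them, leaves $\mathcal D$ unchanged and hence preserves the thermal state. This has two consequences.

(i) Suppose that $j$ is the root of a free cluster of rooted isomorphism type $\alpha$, having $|\alpha|$ monomers, and that $j'$ lies in another cluster. Let $n_\alpha$ be the number of roots $i$ of this type. All but at most $|\alpha|$ of them can be exchanged with $j$ without moving $j'$, so

$$|m|\le\frac{\big\langle\,|\sum_ie^{it\cdot c_i}|\,\big\rangle+|\alpha|}{n_\alpha-|\alpha|}.$$

By Eq. (2), the thermal average here has expectation $\mathbb E|\sum_ie^{it\cdot x_i}|$. Being a root of type $\alpha$ is an event of finite range. At fixed $t\neq0$, the sum therefore has mean $O(L^{d-1})$ and variance $O(L^d)$, while $n_\alpha/L^d$ tends to a positive constant. Hence $m\to0$ in probability.

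Finitely many types account for all but an arbitrarily small fraction of the monomers in finite clusters, and a vanishing fraction of these clusters fail to be free. As the infinite cluster is unique, *pairs in different clusters do not contribute to $C_t$.*

(ii) Suppose that $j$ and $j'$ lie in the same free cluster, of doubly rooted type $\kappa$. Let $p_\kappa(dr)$ be the mean number, per monomer, of such pairs with $X\in dr$, and let $p_\kappa$ be its total mass. By exchange, $m$ is the thermal average of the empirical mean of $e^{it\cdot(c_i-c_{i'})}$ over all pairs of type $\kappa$. The law of large numbers and Eq. (2) give, in probability,

$$m\to g_\kappa(t)\equiv p_\kappa^{-1}\int e^{it\cdot r}p_\kappa(dr)=p_\kappa^{-1}\int J(|t||r|)\,p_\kappa(dr).\tag{4}$$

The last step uses isotropy. Here $J(s)=1-s^2/2d+\cdots$ is the angular average of a plane wave.

***Exact critical exponents.*** Put $\hat\tau(t)=\lambda\int\tau(r)e^{it\cdot r}d^dr$. Then $\chi=\hat\tau(0)$ is the percolation susceptibility, and $\xi^2=(\lambda/\chi)\int|r|^2\tau(r)\,d^dr$ defines the percolation correlation length. The VT susceptibility is $\chi_t=\int C_t(r)\,d^dr$.

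**Theorem 1.** *For every $d\ge2$ and every $\lambda$,*

$$\lim_{t\to0}C_t(r)=\lambda\,\tau(r)\quad\text{for almost every }r.\tag{5}$$

*If $\theta=0$, then $C_t$ is unique and $|C_t|\le\lambda\tau$. If also $\chi<\infty$, then for every $t\ne0$*

$$\frac{\hat\tau(t)^2}{\chi}\;\le\;\chi_t\;\le\;\lambda\int\tau(r)\,J(|t||r|)^2\,d^dr .\tag{6}$$

*In particular, $\chi_t=\chi\,[1-t^2\xi^2/d+o(t^2)]$ whenever $\xi<\infty$.*

*Proof.* Only connected pairs contribute to $C_t$. For such a pair at graph distance $D$, both $|X|$ and $|c_j-c_{j'}|$ are at most $D$. Thus $|e^{it\cdot X}m^*-1|\le\min(2,2|t|D)$, and dominated convergence gives Eq. (5).

If $\theta=0$, then $\sum_\kappa p_\kappa(dr)=\lambda\tau(r)\,d^dr$, and Eq. (4) gives

$$C_t(r)\,d^dr=\sum_\kappa g_\kappa(t)\,e^{it\cdot r}p_\kappa(dr),\qquad\chi_t=\sum_\kappa p_\kappa\,g_\kappa(t)^2 .$$

Since $\sum_\kappa p_\kappa g_\kappa=\hat\tau(t)$, the lower bound in Eq. (6) is the Cauchy–Schwarz inequality. The upper bound is Jensen's inequality applied to Eq. (4). The two bounds agree to order $t^2$. ∎

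Equation (5), for which Ref. [2] gave an order-of-magnitude argument, identifies the susceptibility, the correlation length and the critical correlator with their percolation counterparts. Its large-$r$ limit, $\lambda\theta^2$, does the same for the gel fraction. Hence $\gamma$, $\nu$, $\eta$ and $\beta$, as defined from the correlator, exist precisely when the percolation exponents do, and equal them.

Equation (6) also controls the dependence on the thermal wave-vector. The length that appears is $\xi$ itself, as anticipated in Ref. [5].

***Two dimensions—the quasi-amorphous solid.*** From now on $d=2$, and $\varphi=1$ for $|r|<1$. The monomers are then hard discs of unit diameter, except that linked pairs must overlap. Let $\lambda_c$ be the percolation threshold.

Fix a radial Lipschitz function $w\ge0$ of unit integral, supported in $1\le|r|\le2$. The correlator at distance $R$ is

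$$\overline C_t(R)=R^{-2}\int w(r/R)\,C_t(r)\,d^2r ,$$

which is real by the symmetry $j\leftrightarrow j'$.

**Theorem 2.**

*(i) For every $\lambda$ there is an $\eta_1>0$ such that, for all $t\neq0$,*

$$\Omega_L(t)\lesssim L^{-\eta_1\min(t^2,1)},\qquad|\overline C_t(R)|\lesssim R^{-\eta_1\min(t^2,1)}.$$

*(ii) For $\lambda<\lambda_c$, $\ |C_t(r)|\lesssim e^{-\delta|r|}$.*

*(iii) For every $\lambda>\lambda_c$ there are positive, finite constants $t_0,R_0,\eta_2$ such that*

$$R^{-\eta_2t^2}\lesssim\overline C_t(R)\lesssim R^{-\eta_1t^2}\qquad(0<|t|\le t_0,\ R\ge R_0).\tag{7}$$

Part (ii) follows from $|C_t|\le\lambda\tau$ and the exponential decay of $\tau$ below threshold [10,12]. The next section proves part (i), and the three after it prove the lower bound in part (iii).

***Two dimensions—destruction of localization.*** We separate the length-scales by conditioning on circles, as is done for spin systems [13]. The hard cores are handled by a configuration-dependent deformation of the kind introduced by Richthammer [14].

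*Separation of scales.* Let the added monomers $j,j'$ lie at $a,b$. Draw independent vectors $\zeta_k$ from a smooth density $p$ that has compact support in the open unit disc and finite Fisher information. Set $z_0=a$ and $z_k=z_{k-1}-\zeta_k$. Let $D_k$ be the disc of radius $\rho_k=4^k\rho_0$ about $z_k$, where $\rho_0$ is a large constant. Let $M$ be the largest $k$ with $\rho_k\le R/2$.

In Eq. (3) we make three changes. We use $z_M=a-\sum_{k\le M}\zeta_k$ as the integration variable in place of $a$. We replace $w((a-b)/R)$ by $w((z_M-b)/R)$, which changes $\overline C_t$ by $O(M/R)$. We discard points $b$ within $3R$ of the wall, which costs nothing as $L\to\infty$. The disc $D_M$ then lies in $B_L$ and excludes $b$.

The *record* $\mathcal R_k$ of the annulus $D_k\setminus D_{k-1}$ consists of:

- the graph on its monomers;
- the positions, relative to $z_k$, of those within unit distance of its outer circle;
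- the positions, relative to $z_{k-1}$, of those within unit distance of its inner circle.

The records, the contents of $D_0$ relative to $z_0$, and the configuration outside $D_M$ together determine $\mathcal D$, and hence $m$. Given $z_M$ and $b$, the pairs $(\zeta_k,\mathcal R_k)$ are independent of one another and of the other two items. Therefore

$$|\overline C_t(R)|\lesssim\prod_{k=1}^M\mathbb E|m_k|+\frac MR,\qquad m_k\equiv\mathbb E[e^{it\cdot\zeta_k}\,|\,\mathcal R_k].\tag{8}$$

The same argument applies to $\Omega_L$: omit $b$, take $R=\sqrt L$, and discard a strip of width $2R$ along the wall, at cost $O(L^{-1/2})$. Since $M\ge\log_4(R/8\rho_0)$, part (i) follows once we show that, uniformly in $k$,

$$\epsilon^2\equiv\mathbb E\big(1-|m_k|^2\big)\gtrsim\min(t^2,1).\tag{9}$$

*A deformation that preserves the record.* Center coordinates at $z_k$, write $\rho=\rho_{k-1}$, and drop the index $k$. The monomers form a Poisson process in $B_{4\rho}\setminus B_\rho(\zeta)$. Define

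$$\Delta_{il}=\big||x_i-x_l|-1\big|,\qquad h(x)=(4\rho-2-|x|)_+,\qquad h_*(x)=(|x|-\rho-3)_+ .$$

For a chain of distinct monomers $i=i_0,\dots,i_n$ with $n\ge0$, define its cost to be $\sum_s\Delta_{i_{s-1}i_s}+h(x_{i_n})$. Let $U_i$ be the least cost of a chain starting at $i$, and put

$$U_*=\min\Big\{\rho,\ \min_i\,[h_*(x_i)+U_i]\Big\},\qquad V_i=\frac{\min(U_i,U_*)}\rho,\qquad V_*=\frac{U_*}\rho .$$

Move $x_i$ with velocity $V_ie$ and $\zeta$ with velocity $V_*e$, where $e=t/|t|$. This vector field is Lipschitz. It obeys $|V_i-V_l|\le\Delta_{il}/\rho$, so no $\Delta_{il}$ reaches zero and no link is made or broken. Moreover, $V_i=0$ for $|x_i|\ge4\rho-2$, and $V_i=V_*$ for $|x_i|\le\rho+3$. The flow therefore preserves the domain and the record.

With $\partial_i=e\cdot\nabla_{x_i}$, integration by parts along the flow gives, for smooth $f(\zeta)$,

$$\mathbb E[\,V_*\,e\cdot\nabla f+f\sigma\,|\,\mathcal R\,]=0,\qquad\sigma\equiv\sum_i\partial_iV_i+V_*\,e\cdot\nabla\ln p(\zeta).\tag{10}$$

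*The divergence is bounded.* Monomers with $|x_i|\le\rho+2$ influence no velocity. Indeed, a chain through such a monomer costs at least $U_*$. A chain competing for $U_*$ can be restarted just after its last such monomer at no extra cost, and if it ends at one, it costs at least $\rho$. So in evaluating $\sum_i\partial_iV_i$ we may fill all of $B_{4\rho}$ with Poisson points.

For almost every configuration, $V_i$ depends locally only on $x_i$ and on monomers $l$ with $U_l<U_i$. Also $|\partial_iV_i|\le1/\rho$. Each $V_i$ vanishes when $x_i$ is near the outer circle, so two integrations by parts give, for $i\ne l$,

$$\mathbb E[\partial_iV_i\,\partial_lV_l]=\mathbb E[\partial_lV_i\,\partial_iV_l]=0 .$$

Thus $\mathbb E(\sum_i\partial_iV_i)^2\le16\pi\lambda$, and $\|\sigma\|_2\lesssim1$.

*The inner disc moves.* Choose $K$ so that $\lambda\int e^{-K||x|-1|}d^2x\le e^{-2}$, and let $\delta=\min(1/2,1/K)$. A chain that realizes $U_*\le\delta\rho$ has $n\ge3\rho-5-\delta\rho\ge\rho$ steps, and its gaps $\Delta$ sum to at most $\delta\rho$. The expected number of such chains is at most

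$$16\pi\lambda\rho^2\,e^{K\delta\rho}\sum_{n\ge\rho}e^{-2n}\lesssim\rho^2e^{-\rho}.$$

For large $\rho_0$ it follows that $\mathbb EV_*\ge\delta/2$.

Now use Eq. (10) with $f=1$ and with $f=e^{it\cdot\zeta}$. This gives

$$|t|\,\big|\mathbb E[V_*f|\mathcal R]\big|=\big|\mathbb E[(f-m_k)\sigma|\mathcal R]\big| .$$

Because $0\le V_*\le1$,

$$\big|\mathbb E[V_*f|\mathcal R]\big|\ge\mathbb E[V_*|\mathcal R]-(1-|m_k|^2)-\mathbb E\big[|f-m_k|\,\big|\,\mathcal R\big].$$

Averaging, and using $\|f-m_k\|_2=\epsilon\le1$, we find $|t|(\mathbb EV_*-2\epsilon)\le\epsilon\|\sigma\|_2$. This proves Eq. (9), and with it part (i). ∎

***Two dimensions—harmonic coordinates.*** Now let $\lambda>\lambda_c$. By Eq. (2), an accurate estimate of $X$ made from the quenched data forces thermal correlations. This principle has been used to prove order on the Nishimori line [15]. Our estimate is the harmonic embedding of the graph, familiar from random walks on percolation clusters [16]. A bound on the variance of its error would not suffice, because we need the characteristic function of the error where that function is small.

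Let $\mathcal C$ be the infinite cluster of a Poisson configuration $\mathcal P$. A function on $\mathcal C$ is *harmonic* at a monomer if its value there is the average over the linked neighbors. Let $\mathcal E(u;B)$ be the sum of $(u_i-u_l)^2$ over the links of $\mathcal C$ in $B$. Write $\mathcal E(u)$ for the total and $\mathcal E(u,v)$ for the bilinear form. Put

$$\mathrm{osc}(u;r)^2=\min_{u_0}\,r^{-2}\sum_{\mathcal C\cap B_r}|u_i-u_0|^2 .$$

We use the following results of Armstrong and Venkatraman (Ref. [17], Sec. 2 and Theorems 1.1 and 1.2), restated for discs at the cost of constant factors in the radii. About every center $z$ there is a random radius $\ell_z\ge1$, with a law independent of $z$ and with all moments finite, such that the following hold for $r\ge\ell_z$.

(a) The disc $B_r$ meets $\mathcal C$ and holds at most $Kr^2$ monomers. Any two monomers of $\mathcal C\cap B_r$ are joined by a path within $B_{Kr}$.

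(b) For every $u$, $\ \mathrm{osc}(u;r)^2\lesssim\mathcal E(u;B_{Kr})$.

(c) If $u$ is harmonic in $B_R$ and $R\ge Kr$, then $\mathcal E(u;B_r)\lesssim(r/R)^2\,\mathrm{osc}(u;R)^2$.

(d) There is a harmonic map $\psi:\mathcal C\to\mathbb R^2$ with $\mathrm{osc}(\psi-x;R)=o(R)$.

We also use a standard cluster estimate [12]. Let $r_z\ge1$ be the least radius at which the closed disc about $z$ meets $\mathcal C$ and contains every finite cluster that meets $B_1(z)$. Then

(e) $\ \mathbb P(r_z>s)\lesssim e^{-\delta s}$.

Letting $R\to\infty$ in (c) shows that $\psi$ is unique up to a constant, and that $\mathcal E(\psi;B_r)\lesssim r^2$. By (b), adding a function of finite energy preserves the growth condition in (d). Combining (b) and (c), for $u$ harmonic in $B_R$,

$$\mathcal E(u;B_r)\lesssim(r/R)^2\,\mathcal E(u;B_R)\qquad(\ell_z\le r\le R).\tag{11}$$

We call a random quantity *tame* if each of its moments is bounded uniformly in the points involved, and we write $\Lambda(x)=(1+|x|)^{-2}$.

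*Dipole fields.* A *dipole at $y$* is a signed measure $\mu$ on $\mathcal C\cap B_{3\ell_y}(y)$ with zero total mass and tame total variation. By (a) and the Cauchy–Schwarz inequality along a path,

$$|\mu(u)|\le\text{tame}\times\mathcal E(u;B_{K\ell_y}(y))^{1/2}.$$

So there is a finite-energy potential $g_\mu$ with $\mathcal E(g_\mu,u)=\mu(u)$ for all $u$ of finite energy. If $\mu'$ is a dipole at $z$, we claim that

$$|\mu'(g_\mu)|\le\text{tame}\times\Lambda(y-z).\tag{12}$$

Let $s=|y-z|/3$. If $s\le K(\ell_y+\ell_z)$, the claim follows from the preceding bound.

Otherwise, let $f$ be a field of unit norm on the links in $B_s(z)$, and let $v$ solve $\mathcal E(v,u)=\sum f\,\nabla u$ for all $u$ of finite energy. Then $\mathcal E(v)\le1$, and $v$ is harmonic in $B_s(y)$. By Eq. (11),

$$\Big|\sum f\,\nabla g_\mu\Big|=|\mu(v)|\le\text{tame}/s,$$

with a tame factor that does not depend on $f$. Hence $\mathcal E(g_\mu;B_s(z))^{1/2}\le\text{tame}/s$. As $g_\mu$ is harmonic in $B_s(z)$, a second use of Eq. (11) gives Eq. (12).

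*The error of the estimate.* For any point $x$, let $\mu_x$ be the uniform probability measure on $\mathcal C\cap B_1(x)$. If this set is empty, let $\mu_x$ be the unit mass at the nearest monomer of $\mathcal C$. Define

$$S_{ab}=\mu_a(\psi)-\mu_b(\psi)-(a-b).$$

This quantity is additive along paths. For $|x-x'|\le1$, the measure $\mu=\mu_x-\mu_{x'}$ is a dipole at $x$, and $S_{xx'}$ is tame.

We measure the sensitivity of $S$ to the disorder, in the manner of Refs. [18], through $D_zF=F(\mathcal P\cup\{z\})-F(\mathcal P)$. In the norms $\|\cdot\|_q$ below, each added point is also averaged over a unit square. By the Mecke formula, adding such a point merely reweights the probability by the number of monomers in the square, divided by $\lambda$. Consequently

$$\|F(\mathcal P\cup\{y\})\|_q\lesssim\|F\|_{2q}.\tag{13}$$

We claim that, for $|x-x'|\le1$ and every finite $q$,

$$\|D_zS_{xx'}\|_q\lesssim\Lambda(x-z),\qquad\|D_yD_zS_{xx'}\|_2\lesssim\Lambda(y-z)\,[\Lambda(x-y)+\Lambda(x-z)].\tag{14}$$

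To prove this, let $T_zu$ be the vector of deviations of $u$ from its mean on $\mathcal C\cap B_1(z)$. A monomer added at $z$, and any finite clusters that it attaches to $\mathcal C$, take this mean as their harmonic value. Eliminating them replaces $\mathcal E(u)$ by $\mathcal E(u)+|T_zu|^2$. By uniqueness, $\psi$ then changes by the finite-energy function $-T_z^*(1+T_zT_z^*)^{-1}T_z\psi$, the adjoint being taken with respect to $\mathcal E$.

If $|x-z|>r_x+r_{x'}+r_z+1$, then $\mu$ is unaffected, and

$$D_zS_{xx'}=-(T_zg_\mu)\cdot(1+T_zT_z^*)^{-1}T_z\psi .\tag{15}$$

Here $T_z\psi$ is tame, the inverse has norm at most one, and $|T_zg_\mu|\le\text{tame}\times\Lambda(x-z)$ by Eq. (12). The excluded event has probability $\lesssim e^{-\delta|x-z|}$, and is handled by Hölder's inequality and Eq. (13). This proves the first bound.

For the second, suppose that both $y$ and $z$ are separated from $x$ in the same sense, and that $|y-z|>r_y+r_z$. The effect of adding both points is then given by Eq. (15) with $T=T_y\oplus T_z$. The sum of their separate effects is the same expression with the off-diagonal blocks of $TT^*$ deleted. The resolvent identity gives

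$$|D_yD_zS_{xx'}|\le|Tg_\mu|\;\|T_yT_z^*\|\;|T\psi| ,$$

and $\|T_yT_z^*\|\le\text{tame}\times\Lambda(y-z)$ by Eq. (12). This has the required size.

It remains to treat the three excluded events. Equation (13) and the first bound give $\|D_yD_zS_{xx'}\|_4\lesssim\min\{\Lambda(x-y),\Lambda(x-z)\}$. These events therefore contribute at most a constant times

$$e^{-\delta|x-y|}\Lambda(x-z)+e^{-\delta|x-z|}\Lambda(x-y)+e^{-\delta|y-z|}\Lambda(x-z).$$

Each term obeys the bound in Eq. (14), because $\Lambda(x-y)\Lambda(x-z)\le\Lambda(y-z)$.

Finally, let $|a-b|=R\ge2$ and $s(z)=1+\mathrm{dist}(z,\{a,b\})$. Join $a$ to $b$ by three paths: the segment, and the two routes through the apexes of the equilateral triangles built on it. The paths meet only at $a$ and $b$, and at nonzero angles. Hence a point $z$ is within $\delta\,\mathrm{dist}(z,\{a,b\})$ of at most one of them, and so one path avoids both $y$ and $z$ in this sense. Summing Eq. (14) along that path in steps of about unit length gives

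$$\|D_zS_{ab}\|_4\lesssim\min\Big\{\frac1{s(z)},\frac R{s(z)^2}\Big\},\qquad\|D_yD_zS_{ab}\|_2\lesssim\Lambda(y-z)\Big[\frac1{s(y)}+\frac1{s(z)}\Big].\tag{16}$$

***Two dimensions—summing over length-scales.*** We use the Poisson Poincaré inequality [11], $\mathrm{Var}\,F\le\lambda\int\mathbb E(D_zF)^2\,d^2z$. For a centered $F$ with finite fourth moment, let $H$ be the sum of $\|D_zF\|_4^2$ over unit squares. Applying the inequality to $F$ and to $F^2$ gives $\|F\|_4^4\lesssim H\|F\|_4^2+H^2$, and hence $\|F\|_4^2\lesssim H$. With Eq. (16), this yields

$$\|S_{ab}-\mathbb ES_{ab}\|_4^2\lesssim\ln R .\tag{17}$$

The mean $\mathbb ES_{ab}$ is additive, translation invariant and locally bounded, so it is linear in $a-b$. By Eq. (17), a nonzero slope would contradict (d). Thus $\mathbb ES_{ab}=0$.

Let $I$ be the indicator that both $B_1(a)$ and $B_1(b)$ meet $\mathcal C$. The Harris inequality [11] gives $\mathbb EI\ge\theta^2>0$. The central estimate is that, for sufficiently small $|t|$ and *uniformly in $R$*,

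$$\mathbb E\big[I\,e^{it\cdot S_{ab}}\big]=e^{-vt^2/2}\,\big(\mathbb EI+O(|t|)\big),\qquad0\le v\lesssim\ln R .\tag{18}$$

To prove it, write $S=S_{ab}\cdot t/|t|$. For $k\ge0$, define the regions $O_k=\{z:\mathrm{dist}(z,\{a,b\})<k^4\}$ and the shells $A_k=O_{k+1}\setminus O_k$. Put

$$S_k=\mathbb E[S\,|\,\mathcal P\cap O_k],\qquad Y_k=\mathbb E[S\,|\,\mathcal P\cap A_k],\qquad Z_k=S_{k+1}-S_k-Y_k .$$

The shell $A_k$ has area $\lesssim(k+1)^7$, and $s(z)\gtrsim(k+1)^4$ on it. So Eq. (16) gives

$$v_k\equiv\mathbb EY_k^2\le\|Y_k\|_4^2\lesssim\frac1{k+1}\min\Big\{1,\frac{R^2}{(k+1)^8}\Big\}.\tag{19}$$

Hence $v\equiv\sum_kv_k\lesssim\ln R$, and $\sum_{l\le k}v_l\lesssim\ln(k+2)$.

The remainder $Z_k$ is the part of $S_{k+1}$ that depends jointly on $O_k$ and $A_k$, and $Z_0=0$. Applying the Poincaré inequality once in each region, as in second-order Poincaré inequalities [19], we find for $k\ge1$

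$$\|Z_k\|_2^2\le\lambda^2\int_{O_k}\!d^2y\int_{A_k}\!d^2z\;\mathbb E(D_yD_zS)^2\lesssim\int_0^{k^4}\frac{u\,du}{(1+u)^2(1+k^4-u)^2}\lesssim k^{-4}.\tag{20}$$

Here $u=\mathrm{dist}(y,\{a,b\})$, and we have used $|y-z|\ge k^4-u$ and $s(z)\ge s(y)$.

Let $I_k=\mathbb E[I\,|\,\mathcal P\cap O_k]$. By (e), $I$ can be read off from $\mathcal P\cap O_k$ except with exponentially small probability, so $\|I-I_k\|_2\lesssim e^{-\delta k}$.

Now put $f_k=\mathbb E[Ie^{i|t|S_k}]$ and $\phi_k=\mathbb Ee^{i|t|Y_k}$. Since $Y_k$ is independent of $(I_k,S_k)$,

$$f_{k+1}-\phi_kf_k=\mathbb E\Big[(I-I_k)\,e^{i|t|S_k}\big(e^{i|t|Y_k}-\phi_k\big)\Big]+O\big(|t|\,\|Z_k\|_2\big).$$

The first term on the right is at most $|t|\,\|I-I_k\|_2\|Y_k\|_2$ in modulus. Taylor's theorem and Eq. (19) give $\phi_k=e^{-v_kt^2/2}+O(|t|^3(k+1)^{-3/2})$. Therefore, for $|t|\le1$,

$$\big|f_{k+1}-e^{-v_kt^2/2}f_k\big|\lesssim|t|\,(k+1)^{-3/2}.$$

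Multiply this by $\exp(\tfrac12t^2\sum_{l\le k}v_l)\le(k+2)^{Kt^2}$ and sum over $k$. The left side telescopes. The right side sums to $O(|t|)$, provided that $Kt^2\le1/4$. As $f_0=\mathbb EI$ and $S_k\to S$ in mean square, Eq. (18) follows.

In particular, for $|t|\le t_0$ with $t_0$ small,

$$\mathrm{Re}\;\mathbb E\big[I\,e^{it\cdot S_{ab}}\big]\ge\tfrac12\theta^2\,|a-b|^{-Kt^2}.\tag{21}$$

***Two dimensions—the algebraic lower bound.*** Given a pair $j,j'$, delete both monomers from the graph. Let $I$ indicate that each had a neighbor in the infinite cluster of what remains. When $I=1$, let $\hat X$ be the difference between the averages of $\psi$ over the two sets of such neighbors, with $\psi$ computed on the remaining graph.

Both $I$ and $\hat X$ are functions of $\mathcal D$. Indeed, two configurations with the same data have the same graph and differ in only finitely many positions. By uniqueness, they have the same $\psi$ up to a constant. In the Mecke representation the remaining graph is that of $\mathcal P$, so $I$ is as above and $\hat X=X+S_{ab}$.

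A pair with $I=0$ either lies in different clusters or is joined through a finite cluster of $\mathcal P$. The first case contributes nothing to $\overline C_t(R)$, by exchange. The second contributes $O(e^{-\delta R})$, by (e).

For pairs with $I=1$, write $\hat w=w(\hat X/R)$. Uniformly in $L$,

$$\big[\,I\,|\hat w-w(X/R)|\,\big]_L\lesssim R\sqrt{\ln R}.\tag{22}$$

For $|X|\le4R$, this follows from the Lipschitz bound on $w$ and Eq. (17). For $|X|>4R$, a nonzero term requires $|S_{ab}|\ge|X|/2$. This has probability $\lesssim|X|^{-4}\ln^2|X|$, which is integrable.

Since $I\hat w\,m^*$ is a function of $\mathcal D$, Eq. (2) allows us to replace $e^{it\cdot X}$ by $m$ in Eq. (3). Along the sequence of $L$ that defines $C_t$, therefore,

$$R^2\,\overline C_t(R)\ge\liminf_L\big[I\hat w\,|m|^2\big]_L-KR\sqrt{\ln R}.\tag{23}$$

The Cauchy–Schwarz inequality and Eq. (2) give

$$\big[I\hat w\,|m|^2\big]_L\;\big[I\hat w\big]_L\;\ge\;\Big|\big[I\hat w\,e^{-it\cdot\hat X}m\big]_L\Big|^2=\Big|\big[I\hat w\,e^{-it\cdot S_{ab}}\big]_L\Big|^2 .$$

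By Eq. (22), $[I\hat w]_L\lesssim R^2$. By Eqs. (21) and (22), the modulus on the right is, as $L\to\infty$, at least

$$\tfrac12\lambda\theta^2R^2(2R)^{-Kt^2}-O\big(R\sqrt{\ln R}\,\big).$$

With the $K$ of Eq. (21), set $\eta_2=2K$, and reduce $t_0$ so that $t_0\le1$ and $\eta_2t_0^2\le1/2$. For large $R$, the error terms here and in Eq. (23) are then negligible, uniformly in $|t|\le t_0$. We conclude that $\overline C_t(R)\gtrsim R^{-\eta_2t^2}$, which completes the proof of Theorem 2. ∎

***Concluding remarks.*** For the model (1), three statements previously supported by expansions are now exact:

(i) The correlator exponents of the VT are those of percolation, in every dimension.

(ii) The thermal length of the sol is the percolation correlation length.

(iii) In two dimensions, with hard cores, exponential decay gives way to algebraic decay precisely at the percolation threshold, although the order parameter vanishes on both sides.

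The two-dimensional state also shows that the order of limits matters. Taking $t\to0$ first, the correlator tends to $\lambda\theta^2>0$ at large distance and detects the network. At fixed $t$ it tends to zero, reflecting the absence of localization. For small $t$ it decays so slowly that $R^2\overline C_t(R)$ diverges. The exponents in Eq. (7) are quadratic in $t$, in agreement with the Gaussian theory of Ref. [6].

The scope of these results is limited in several ways. They concern point monomers with balanced repulsion, so their extension to long chains, or to the Landau–Wilson model, rests on universality. The lower bound in Eq. (7) is proved for small $t$ and for the correlator averaged over a shell. Finally, we have not shown that $\eta_1$ and $\eta_2$ can be taken equal. Reference [6] predicts a single coefficient, inversely proportional to the shear modulus, and proving this remains open.
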